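# Local minimization with a free crack path in plane elasticity: convergence to local symmetry and non-existence of balanced viscosity solutions at mixed-mode tips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balanced viscosity (BV) solutions of phase-field models are meant to describe a Griffith crack that chooses its own path and never crosses an energy barrier. We decide whether such a sharp crack evolution can start from a straight crack with $K_I\neq0$ in plane isotropic elasticity, when all connected cracks of finite length compete. For small $K_{II}/K_I$ we prove that the local minimization scheme of Efendiev and Mielke converges, up to subsequences and on an initial stretch of growth, to a single curve obeying the principle of local symmetry and Griffith's criterion. For $K_{II}=0$ the limit is a BV solution. For $K_{II}\ne0$, of any size, we prove that no BV solution exists beyond the first critical load and that every energetic solution jumps. Neither result assumes any regularity of the path.

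## 1. Introduction

A theory of brittle fracture has to say when a crack grows and where it goes. Griffith's criterion answers the first question. For the second one usually adds a separate rule, most often the principle of local symmetry [GS74]: the sliding stress intensity factor $K_{II}$ vanishes at a moving tip. The variational theory [FM98] and its phase-field approximations aim at obtaining both answers from the energy alone.

Since global minimization lets cracks jump too early, balanced viscosity solutions [MRS16] are a natural alternative. Boddin, Rörentrop, Knees and Mosler [BRKM22] approximate them for a phase-field model of fixed width. They use the scheme of [EM06], which minimizes the energy in a small ball around the previous state and adapts the time step. Behind their work lie two questions about the sharp model that the phase field stands for. Does Griffith's energy have BV solutions when the path is free? And which path does local minimization select?

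Let us review what is known. For a prescribed path, evolutions based on local minimality are constructed in [NO08, KMZ08]. With a free connected crack there are energetic solutions [DT02, Cha03] and, in antiplane shear, visco-energetic solutions [DRST21]. Both kinds may cross barriers. Vanishing viscosity has been carried out in classes of curves with a priori curvature bounds, in antiplane shear [LT11, CL17] and in plane elasticity [ALL20]. There the regularity is imposed and local symmetry is not obtained. Formal derivations of local symmetry from phase-field models are given in [HK09].

In the negative direction, Chambolle, Francfort and Marigo [CFM09, CFM10] showed that a metastable crack cannot generically kink while growing continuously. Their argument concerns extensions that are asymptotically straight at the old tip, and it draws on the expansions of [AL92]. It leaves open continuous growth along spirals, zigzags or branching sets.

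In this paper we treat both questions near a straight initial crack with $K_I\ne0$. Every connected extension of finite length is admissible.

* If $|K_{II}/K_I|$ is small, every limit of the local minimization scheme is a single curve, of class $C^1$ away from the old tip. No length is lost in the limit, each new tip is in pure opening mode, and Griffith's criterion holds along the curve (Theorem 3.6). Thus local symmetry follows from energy minimization in small steps.
* If $K_{II}=0$, this limit is a BV solution, stable against all connected extensions.
* If $K_{II}\ne0$, no BV solution exists beyond the first critical load, and no energetic solution is continuous (Theorem 4.5). This removes the regularity and genericity assumptions from the kinking paradox.

Hence the crack can start to grow as a BV solution if and only if $K_{II}=0$. In particular, at a mixed-mode tip the BV solutions of a phase-field model cannot converge to a growing BV solution of this sharp model, whatever toughness is assigned to it.

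The convergence proof uses that the stress of the opening mode vanishes on the crack faces. A crack that deviates by an angle $\beta$ from a straight line therefore changes the tip field only by $O(\beta^{3/2})$. Conversely, an extension that releases energy at an almost maximal rate must follow the direction of that field. The two estimates improve each other, and we iterate them over all scales. For non-existence, we show that continuous growth would produce an optimal extension shaped like a star. We exclude stars by following the tip singularity through repeated reflections.

Both proofs use the recent monotonicity formula of Labourie, Lemenant and Nahon [LLN26], a biharmonic counterpart of that of Bonnet [Bon96]. They apply it to static minimizers and to the comparison of stress intensity factors. The blow-up problem in Section 4 is taken from [CFM10], and the linearized relation between mode mixity and direction goes back to [CR80]. We do not treat disconnected cracks, pure mode II, uniqueness of the limit, or the passage from the phase field to the sharp model.

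## 2. Set-up and notation

We identify $\mathbb R^2$ with $\mathbb C$. We write $x\cdot y$ for the scalar product, $\angle(x,y)$ for the angle, $A^m$ for the open $m$-neighbourhood of $A$, and $\Gamma=(-\infty,0]$. Elementary estimates are collected in Appendix A.

### 2.1. Admissible cracks and energy functional

Let $\Omega$ be a bounded, simply connected Lipschitz domain. The initial crack $K_0=[-a,0]$ meets $\partial\Omega$ only at $-a$, and transversally. Growth is confined to a closed disc $D\subset\Omega$ centred at $0$.

The class $\mathcal K$ consists of all compact connected sets $K$ of finite length with $K\setminus D=K_0\setminus D$. We put $L(K)=\mathcal H^1(K)-a$. Every $K\in\mathcal K$ is the image of a Lipschitz curve. By the theorems of Blaschke and Gołąb, the sublevels of $L$ are compact for the Hausdorff distance.

Given a constant, isotropic, positive definite tensor $\mathbf C$ and $\bar u\in H^1(\Omega;\mathbb R^2)$, let
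$$
\mathcal E(t,K)=\min\Big\{\tfrac12\int_{\Omega\setminus K}\mathbf C\nabla^{\rm s}u:\nabla^{\rm s}u\ :\ u\in H^1_{\rm loc}(\Omega\setminus K),\ u=t\bar u\text{ on }\partial\Omega\setminus K\Big\}.
$$
The dissipation is $g_cL(K)$ with $g_c>0$. The released energy at unit load is $\Pi(K)=\mathcal E(1,K_0)-\mathcal E(1,K)$, so that $\mathcal E(t,K)=t^2(\mathcal E(1,K_0)-\Pi(K))$.

### 2.2. Airy function and tip fields

A function is *clamped on $K$* if it is locally an $H^2$-limit of smooth functions vanishing near $K$. It is a *$K$-solution* if it is also biharmonic off $K$.

The stress at $t=1$ is a fixed multiple of $\operatorname{cof}\nabla^2w_K$, where $w_K\in H^2(\Omega)$ is a $K$-solution; see [Cha03] and [BCL15, Section 4]. The complementary energy $\frac12\mathsf a(f)$ is the integral of a constant positive definite form in $\nabla^2f$. For compactly supported $f$ we have $\mathsf a(f)=c_0\|\nabla^2f\|_2^2=c_0\|\Delta f\|_2^2$. Duality gives, for $K\subset K'$,
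$$
\Pi(K')-\Pi(K)=\tfrac12\mathsf a(w_K-w_{K'})=\min\{\tfrac12\mathsf a(\phi):w_K-\phi\text{ is clamped on }K'\}.\tag{2.1}
$$
We use the scaled norm
$$
\|f\|_{x,r}^2=\frac1r\int_{B_r(x)}|\nabla^2f|^2+r^{-2}|\nabla f|^2+r^{-4}f^2 .
$$
For $k\in\mathbb R^2$ and $|\theta|\le\pi$ set
$$
W^k(re^{i\theta})=r^{3/2}V_k(\theta),\qquad V_k(\theta)=\cos^2\tfrac\theta2\,\big(k_1\cos\tfrac\theta2-3k_2\sin\tfrac\theta2\big).
$$

If $K\cap B_d(x)=x-[0,d)\mathbf t$ with $|\mathbf t|=1$, we call $x$ a *straight tip* with direction $\mathbf t$. We use two classical facts [Gri92]. First, each $K$-solution $w$ has stress intensity factors $k$ with $|k|\le C\|w\|_{x,d}$ and
$$
\|w-W^k((\cdot-x)/\mathbf t)\|_{x,r}\le C(r/d)^{1/2}\|w\|_{x,d}\qquad(r\le d/2).\tag{2.2}
$$
Second, if a straight tip is prolonged, then $\Pi$ is a $C^1$ function of the length with derivative $k_1^2+k_2^2$. This is Irwin's formula, and it fixes our normalization of $w_K$.

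**Assumption.** At the tip of $K_0$ we have $k_1\ne0$. After rescaling $\bar u$ we take $k=(1,\mu)$.

Constants $C,c$ depend only on $\mathbf C$ and on an upper bound for $|\mu|$, unless stated otherwise.

Let $W=W^{(1,0)}$. Then
$$|\nabla^2W(re^{i\theta})|\le Cr^{-1/2}(\pi-|\theta|),\qquad |\nabla^3W|\le Cr^{-3/2}.$$
The opening field with tip $p$, amplitude $|J|$ and direction $J/|J|$ is $W_{p,J}(y)=|J|\,W((y-p)|J|/J)$. For $|J-1|,|J'-1|\le\frac12$ and $|p-p'|\le r$ we have
$$
\|W_{p,J}-W_{p,J'}\|_{p,r}\asymp|J-J'|,\qquad\|W_{p,J}-W_{p',J}\|_{p,r}\le C(|p-p'|/r)^{1/2}.\tag{2.3}
$$
Moreover $W_{0,1+\delta(k_1-2ik_2)}=W+\delta W^k+o(\delta)$ in $H^2_{\rm loc}$. To first order, sliding is thus a rotation of the opening field.

### 2.3. Balanced viscosity solutions

The local slope of the energy is
$$
\mathcal G(K)=\limsup_{K'\supsetneq K,\ L(K')\downarrow L(K)}\frac{\Pi(K')-\Pi(K)}{L(K')-L(K)}.
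$$
The following definition is the sharp crack version of the one in [BRKM22].

**Definition 2.1** (BV solution). Let $(t,K):[0,S]\to[0,\infty)\times\mathcal K$ be nondecreasing, with $K(0)=K_0$. Put $\ell=L(K)$ and assume $t(\sigma)+\ell(\sigma)=\sigma$. We call $(t,K)$ a *parameterized BV solution* if
$$
t'\,\big(t^2\mathcal G(K)-g_c\big)^+=0\quad\text{a.e.},\tag{2.4}
$$
$$
\mathcal E(t(\sigma),K(\sigma))+\int_0^\sigma\big[g_c+(t^2\mathcal G(K)-g_c)^+\big]\ell'=\int_0^\sigma\partial_t\mathcal E(t,K)\,t'\quad\text{for all }\sigma.\tag{2.5}
$$

### 2.4. A monotonicity formula

Let $w$ be a $K$-solution and $x\in K$, where $K$ is closed, connected and leaves all balls under consideration. We define the *profile* $v$ by $w(x+e^{\tau+i\theta})=e^{3\tau/2}v(\tau,\theta)$ and put
$$
q(v)=\int_{S^1}v_{\theta\theta}^2-\tfrac52v_\theta^2+\tfrac9{16}v^2,\qquad\mathcal D(\tau)=q(v)+\int_{S^1}v_{\tau\tau}^2+2v_{\tau\theta}^2+\tfrac12v_\tau^2 .
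$$
The next lemma is an averaged form of the formula of [LLN26]. We include a short proof because we need property (ii).

**Lemma 2.2** (Monotonicity). *We have $q(v)\ge0$, and the kernel of $q$ in $H^2_0(-\pi,\pi)$ consists of the $V_k$. There is a quantity $Q_w(x,r)$ with the following properties.*

1. *It is nondecreasing in $r$, and*
$$\int_{\log r_1}^{\log r_2-1}\mathcal D\le\tfrac{3\pi}4\big(Q_w(x,r_2)-Q_w(x,r_1)\big)\le\int_{\log r_1-1}^{\log r_2}\mathcal D .$$
2. *It is a fixed, rotation invariant, bounded quadratic form in $v(\log r+\cdot,\cdot)\in H^1((-1,0)\times S^1)$.*
3. *It equals $k_1^2+3k_2^2$ for $w=W^k$ and $x=0$.*

*We refer to these as (i)–(iii).*

*Proof.* By density we may assume that $v$ vanishes on an arc of each circle. Cutting the circle there, we expand $v$ in the functions $e^{in\theta}$ with $n\in\frac12+\mathbb Z$. This gives $q(v)=2\pi\sum(n^2-\frac14)(n^2-\frac94)|\hat v_n|^2$, which proves the claims on $q$.

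Let $I_0,I_1,I_2$ be the integrals of $v^2,v_\tau^2,v_\theta^2$ over $S^1$, and let
$$
M=I_2+3I_1+\tfrac34I_0+\big(I_2+2I_1+\tfrac14I_0-I_0'-\tfrac12I_0''\big)'.
$$
We test $\Delta^2w=0$ with $\chi(\tau)e^{-\tau}w$, where $\chi\in C_c^\infty$. This gives
$$
0=\iint\big[(\partial_\tau+\tfrac32)^2+\partial_\theta^2\big]v\cdot\big[(\partial_\tau+\tfrac12)^2+\partial_\theta^2\big](\chi v)=\int\chi\mathcal D+\chi'M .
$$
The second equality is an integration by parts for smooth $v$, and it extends to $H^2$ by density. Thus $M'=\mathcal D$.

Fix a smooth probability density $\vartheta$ supported in $(-1,0)$ and set $Q_w(x,r)=\frac4{3\pi}\int M(\tau)\vartheta(\tau-\log r)\,d\tau$. Then (i) and (ii) hold. Property (iii) follows from $\int(V_k')^2+\frac34V_k^2=\frac{3\pi}4(k_1^2+3k_2^2)$. ∎

By (ii) we have $|Q_w(x,r)|\le C\|w\|_{x,r}^2$. If $|x-x'|\le r$ and $\|w\|_{x,2r},\|w'\|_{x,2r}\le C$, then also
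$$
|Q_w(x,r)-Q_{w'}(x',r)|\le C\big(\|w-w'\|_{x,2r}+|x-x'|/r\big).\tag{2.6}
$$
At a straight tip, (2.2), (i) and (iii) give
$$
k_1^2+k_2^2\le Q_w(x,r)-\Xi,\qquad\text{where}\quad\Xi=2k_2^2+\tfrac4{3\pi}\int_{-\infty}^{\log r-1}\mathcal D\ge0.\tag{2.7}
$$

### 2.5. Upper bounds for the released energy

**Lemma 2.3** (Polygonal growth). *Let $K\subset K'$ in $\mathcal K$, let $h=L(K')-L(K)$, and let $m>0$. There is an increasing family $(P_\xi)_{0\le\xi\le h'}$ in $\mathcal K$, with $h'\le h$ and $P_0=K$, obtained by growing at most $4h/m$ segments one after the other at unit speed. It has the following properties.*

* *The set $P=P_{h'}$ lies in the convex hull of $K'$, and $K'\subset P^m$. Every point of $P\setminus K$ is within distance $h$ of $K'\setminus K$.*
* *The moving end point $x_\xi$ is a straight tip of $P_\xi$ in $B_{d_\xi}(x_\xi)$, where $d_\xi$ is the length grown so far on the current segment.*

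*Proof.* Let $X$ be a maximal $m$-separated subset of $K'\setminus K^m$. Each ball $B_{m/2}(x)$ with $x\in X$ contains length at least $m/2$ of $K'\setminus K$. Hence $\#X\le2h/m$.

Let $P$ be a shortest element of $\mathcal K$ containing $K\cup X$. Then $L(P)\le L(K')$. As usual for Steiner's problem, $P$ arises from $K$ by adding a forest rooted on $K$, with leaves in $X$ and at most $2\#X$ straight edges. Each remaining vertex lies in the convex hull of its neighbours. We grow the edges starting from the roots.

Suppose that a point $y\in P_\xi$ off the current edge had $|y-x_\xi|<d_\xi$. Projecting onto $D$, we may assume $y\in D$. Replacing the grown part of the edge by $[y,x_\xi]$ would then shorten $P$. ∎

Put $A=P\cap(K'\setminus K)^m$. Irwin's formula and Lemma A.1(c), applied to $P\subset P\cup K'$, give
$$
\Pi(K')-\Pi(K)\le\int_0^{h'}(k_1^2+k_2^2)\,d\xi+C\int_{A^{4m}}|\nabla^2w_P|^2.\tag{2.8}
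$$
We let $m\to0$ and use (2.7) and Lemma A.1(b). This yields
$$
\Pi(K')-\Pi(K)\le h\,\sup_{P,x}\,\inf_rQ_{w_P}(x,r).\tag{2.9}
$$
The supremum runs over all $P\supset K$ with $L(P)\le L(K')$, and all $x\in P\cap D$ within distance $h$ of $K'\setminus K$.

**Lemma 2.4** (Lipschitz bound). *There is $r_0>0$, depending on all data, such that the following holds. If $K\subset K'$ both differ from $K_0$ by sets of length at most $r_0$, then*
$$
\|\nabla^2(w_{K'}-w_K)\|_2^2\le C\big(\Pi(K')-\Pi(K)\big)\le C\big(L(K')-L(K)\big).\tag{2.10}
$$

*Proof.* The functions $w_P$ are bounded in $H^2$. So (2.9), with a fixed radius, proves (2.10) for all cracks with a constant $C_1$ that depends on the data.

If $\mathcal H^1(P\triangle K_0)\le3r_0$, we compare both $P$ and $K_0$ with $P\cup K_0$ and obtain $\|\nabla^2(w_P-w_{K_0})\|_2^2\le CC_1r_0$. Near $D$ we have $|\nabla^2w_{K_0}(y)|\le C|y|^{-1/2}+C_2$, with $C_2$ depending on the data. Hence $\|w_P\|_{x,\sqrt{r_0}}\le C$ for $x\in P\cap D$, provided $r_0$ is small. Now apply (2.9) again. ∎

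By Lemma A.1(a), the right-hand side of (2.10) also bounds $r\|w_{K'}-w_K\|_{x,r}^2$ whenever $B_r(x)$ meets $K$.

## 3. The local minimization scheme

Let an arc-length parameter $\rho>0$ and a final length $\ell_0>0$ be given. Write $s_j=L(K_j)$.

> **Algorithm 1.** Put $t_1=0$. For $j=1,2,\dots$, as long as $s_{j-1}<\ell_0$, choose
> $$K_j\in\operatorname{Argmin}\{\mathcal E(t_j,K)+g_cL(K):K\in\mathcal K,\ K\supset K_{j-1},\ L(K)\le s_{j-1}+\rho\}$$
> and set $t_{j+1}=t_j+\rho-(s_j-s_{j-1})$.

This is the scheme of [EM06] with the added length as distance. Minimizers exist by compactness and Lemma A.1(c).

### 3.1. Decay of the deviation from the opening mode

**Lemma 3.1** (Decay). *There is $\lambda\in(0,\frac14]$ such that the following holds for all small $\eta$. Let $w$ be a $K$-solution in $B_r(p)$, let $p\in K$ and $|J-1|\le\frac12$, and assume*
$$
\|w-W_{p,J}\|_{p,r}\le\eta,\qquad\angle(p-x,J)\le\eta^{3/4}\quad\text{for }x\in K\text{ with }\eta^3r\le|x-p|\le r.
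$$
*Then there is $J'$ with $|J'-J|\le C\eta$ and $\|w-W_{p,J'}\|_{p,\lambda r}\le\eta/2$. Moreover, $\int_{\log(\lambda r)-1}^{\log r}\mathcal D\le C\eta^2$.*

*Proof.* We normalize $p=0$, $r=1$, $J=1$ and put $\beta=\eta^{3/4}$. Let $\chi$ be the product of an angular and a radial cut-off function. It vanishes near $B_{\eta^3}\cup\{\angle(-y,1)\le\beta\}$ and equals $1$ outside the set $Z$ obtained by doubling this radius and this angle. Then
$$
\|\nabla^2W\|_{L^2(Z\cap B_1)}^2+\|(1-\chi)W\|_{0,1}^2\le C(\beta^3+\eta^3)=o(\eta^2).
$$

Let $\phi$ be clamped on $K$ and supported in $B_{3/4}$. Every circle meets $K$, so Poincaré's inequality on arcs gives $\|\nabla^2((1-\chi)\phi)\|_2\le C\|\nabla^2\phi\|_2$. Since $\chi\phi$ vanishes near $\Gamma$, it follows that $\int\nabla^2W:\nabla^2\phi=o(\eta)\|\nabla^2\phi\|_2$. Therefore $f=(w-\chi W)/\eta$ is bounded in $H^2(B_1)$, is clamped on $K$, and satisfies
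$$
\int\nabla^2f:\nabla^2\phi=o(1)\|\nabla^2\phi\|_2 .
$$

Consider any sequence with $\eta\to0$. The cracks converge to $\Gamma$ in $B_1$. By Lemma A.1(d), a subsequence of the $f$ converges weakly to a $\Gamma$-solution $f_\infty$. Testing with cut-off multiples of $f$ shows that the convergence is strong in $H^2(B_{1/2})$. By (2.2) we have $\|f_\infty-W^k\|_{0,\lambda}\le C\lambda^{1/2}$ with $|k|\le C$. For $J'=1+\eta(k_1-2ik_2)$ we obtain
$$\|w-W_{0,J'}\|_{0,\lambda}\le\eta\,(C\lambda^{1/2}+o(1)).$$
Choosing $C\lambda^{1/2}\le\frac14$ proves the first claim by contradiction.

For the second claim let $V=V_{(1,0)}$. The terms of $\mathcal D$ with $\tau$-derivatives contribute $O(\eta^2)$. Since $q(V)=0$, we have $q(v)=q(v-V)+2q(V,v)$, where $q(\cdot,\cdot)$ is the associated bilinear form. Only $V'''$ jumps at $\theta=\pi$, so $q(V,v)$ is a multiple of $v(\pi)$. As $v$ has a double zero within distance $\beta$ of $\pi$,
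$$|v(\pi)|\le C\beta^{3/2}\big(\|(v-V)_{\theta\theta}\|_2+\beta^{3/2}\big).$$
Integration in $\tau$ gives the claim, because $\beta^{3/2}\le\eta$. ∎

### 3.2. Construction of interpolants

Fix $\gamma\in(0,10^{-4}]$ with $\lambda^\gamma\ge\frac12$. Let $\varepsilon>0$ be small, depending only on $\mathbf C$, and assume $|\mu|\le\varepsilon^3$. By (2.2) and Irwin's formula we can choose $r_*\le r_0$ with $B_{4r_*}\subset D$ and $D^{4r_*}\subset\Omega$ such that
$$
\begin{gathered}
\|w_{K_0}-W\|_{0,r}\le C\varepsilon^3\quad(r\le2r_*),\qquad|\nabla^2w_{K_0}|\le Cr_*^{-1/2}\ \text{ on }D^{r_*}\setminus B_{r_*/4},\\
\Pi([-a,s])\le(1-\varepsilon^2)s\quad(-r_*\le s\le0).
\end{gathered}\tag{3.1}
$$
We take $\ell_0=\varepsilon^7r_*$ and $\rho\le\ell_0$.

Following a curve that covers $K_j$, we interpolate the iterates by an increasing family $K(s)\in\mathcal K$ with $L(K(s))=s$ and $K(s_j)=K_j$. For $s<0$ we put $K(s)=[-a,s]$. This family is $1$-Lipschitz for the Hausdorff distance.

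Let $p(s)$ be a point of $K(s)$ with maximal real part, and let $Q(s,r)=Q_{w_{K(s)}}(p(s),r)$. Let $\hat\ell_\rho$ be piecewise affine with $\hat\ell_\rho(j\rho)=s_j$, and let $\hat t_\rho(\sigma)=\sigma-\hat\ell_\rho(\sigma)$.

For $s\ge0$ the accuracy we aim at on the scale $r$ is
$$
\eta(s,r)=\varepsilon\min\Big\{1,\frac{r+\rho}{s+\rho}\Big\}^\gamma .
$$
It varies slowly. We have $\eta(s,\lambda r)\ge\frac12\eta(s,r)$, and $\eta(s',r)\le2\eta(s,r)$ if $s-s'\le r+\rho$. Moreover,
$$
\eta(s,r')\le\eta(s,r)^{0.995}\qquad\text{if}\quad r'+\rho\le\eta(s,r)^{-50}(r+\rho).\tag{3.2}
$$

To step $j$ we assign the rate
$$
G_j=\sup_{0<r\le r_*/4}\big\{Q(s_{j-1},r)-\eta(s_{j-1},r)^{1.85}\big\}.
$$
Let $G=G_j$ on $(s_{j-1},s_j)$ and $G=1-\varepsilon^2$ for $s<0$. The *surplus* is the continuous function
$$\Sigma(s)=\Pi(K(s))-\int_0^sG .$$
By (3.1) we have $\Sigma(s)\le\Sigma(0)$ for $s\le0$.

**Definition 3.2** (Efficiency). Let $n\le20$. A length $s\ge0$ is *$n$-efficient* if
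$$\Sigma(s)\ge\Sigma(s-h)-\eta(s,h)^2h\qquad\text{for all }h\in[\eta(s,0)^n\rho,\ r_*].$$

We shall show that efficient cracks have a sharp opening tip and that such a tip admits a good straight extension. By minimality, the next iterate is then efficient again.

### 3.3. Properties of the iterates

For fixed $s$ we write
$$K=K(s),\quad w=w_K,\quad p=p(s),\quad R_i=\lambda^ir_*,\quad \eta_i=\eta(s,R_i),\quad \varrho_i=\eta_i^4R_i,\quad Q_i=Q(s,R_i/4).$$
Further, $H_{\mathbf e}(K)=\max_{x\in K}\mathbf e\cdot x$.

**Proposition 3.3** (Structure of efficient cracks). *Let $s$ be $n$-efficient. For all $i$ with $\varrho_i\ge\eta(s,0)^n\rho$ there are $J_i$ with $|J_i-1|\le\varepsilon^{1/2}$ and $|J_i-J_{i-1}|\le C\eta_i$ such that the following holds.*

* (a) $\|w-W_{p,J_i}\|_{p,R_i}\le\eta_i$.
* (b) $\angle(p-x,J_i)\le\eta_i^{0.84}$ *for $x\in K$ with* $\varrho_{i+1}\le|x-p|\le\varrho_i$.
* (c) $\Pi(K')-\Pi(K)\le(Q_i+C\eta_i^{1.9})(L(K')-s)$ *for $K'\supset K$ with* $L(K')\le s+\varrho_i$.
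* (d) *If $R_i<\varepsilon^{-6}(s+\rho)$, then with $h=4\varrho_i$ and $\mathbf e=J_i/|J_i|$,*
$$
\Pi(K)-\Pi(K(s-h))\ge(Q_i-\eta_i^{1.8})h,\qquad H_{\mathbf e}(K)-H_{\mathbf e}(K(s-h))\ge(1-\eta_i^{1.7})h .
$$

*Proof.* The set $K$ lies within distance $s$ of $K_0$, and $|p|\le s$. By (3.1), (2.10) and (2.3),
$$
\|w-W_{p,1}\|_{p,r}\le C\big(\varepsilon^3+(s/r)^{1/2}\big)\qquad(s\le r\le r_*).\tag{3.3}
$$
So (a) and (b) hold with $J_i=1$ as long as $R_i\ge\varepsilon^{-6}(s+\rho)$, which includes $i=0$. Also $\angle(p-x,1)\le C\varepsilon^2$ for $x\in K$ with $|x-p|\ge\varrho_0$.

We proceed by induction. Assume (a) for all indices up to $i$, and (b) for all indices below $i$. Write $R=R_i$, $\eta=\eta_i$, $h=4\varrho_i$ and $\mathbf e=J_i/|J_i|$.

*Step 1: cones.* Summing the increments of the $J_{i'}$ gives $|J_i-1|\le C\varepsilon\log(1/\varepsilon)\le\varepsilon^{1/2}$. If $R\le R_{i'}\le\eta^{-20}R$, then (3.2) gives $\eta_{i'}\le\eta^{0.995}$ and $|J_{i'}-J_i|\le\eta^{0.9}$. Hence (b) implies, for $x\in K$,
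$$
\angle(p-x,J_i)\le\eta^{0.8}\ \text{ if }\varrho_i\le|x-p|\le R,\qquad\angle(p-x,1)\le\varepsilon^{1/3}\ \text{ if }|x-p|\ge\varrho_i.\tag{3.4}
$$
Lemma 3.1 now gives (a) for the index $i+1$.

The function $\operatorname{Re}p(\cdot)$ is $1$-Lipschitz. So (3.4) also gives $|p(s')-p|\le\max\{\varrho_i,2(s-s')\}$ for $s'\le s$. With (2.6) and (2.10) we conclude that
$$
|Q(s',r)-Q(s,r)|\le C\eta_i^2\qquad\text{if }0\le s-s'\le5\varrho_i\text{ and }R_i/4\le r\le r_*/4.\tag{3.5}
$$

*Step 2: nearby cracks.* Let $P\in\mathcal K$ with $\mathcal H^1(P\triangle K)\le2h$, and let $x\in P\cap D$. By (2.10) we have $\|\nabla^2(w_P-w)\|_2^2\le C\eta^4R$. If $|x-p|\le2\eta^{1.9}R$, then (2.6) and (2.3) give
$$
Q_{w_P}(x,R/4)\le Q_i+C\eta^{1.9},\qquad\|w_P-W_{x,J_i}\|_{x,R/4}\le C\eta^{0.95}.\tag{3.6}
$$
If $|x-p|\ge\frac12\eta^{1.9}R$, we claim that
$$
\inf_rQ_{w_P}(x,r)\le\tfrac12.\tag{3.7}
$$
Let $i'\le i$ be maximal with $|x-p|\le R_{i'}/2$, and put $r=\eta_{i'}^{1.95}R_{i'}$. By (a),
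$$
\frac1r\int_{B_r(x)}|\nabla^2w_P|^2\le C\Big(\frac r{|x-p|}+\frac{\eta_{i'}^2R_{i'}}r+\frac hr\Big)\le C\eta_{i'}^{0.05}.
$$
If there is no such $i'$, take $r=\varepsilon r_*$. Then (3.1) and (2.10) give the bound $C\varepsilon$. In both cases (3.7) follows from Lemma A.1(a).

Since $Q_i\ge\frac34$, the estimates (3.6), (3.7) and (2.9) prove (c). From now on let $R<\varepsilon^{-6}(s+\rho)$.

*Step 3: lower bound for the release.* We show that $G\ge Q_i-C\eta^{1.82}$ on $(s-h,s)$. If this interval contains negative numbers, then $\eta=\varepsilon$, and (3.3) gives $Q_i\le1+C\varepsilon^2$. This proves the bound at those numbers.

Next let $(s_{j-1},s_j)$ meet $(s-h,s)$, and let $i'\le i$ be maximal with $\varrho_{i'}\ge\rho$. Then $s-s_{j-1}\le5\varrho_{i'}$, and $\eta_{i'}\le\eta^{0.995}$ by (3.2). By (3.5) for the index $i'$ and by monotonicity,
$$
G_j\ge Q_{i'}-C\eta_{i'}^{1.85}\ge Q_i-C\eta^{1.82}.
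$$
Efficiency now gives the first inequality in (d).

*Step 4: almost maximal release forces straight growth.* Put $K^-=K(s-h)$. Let $K^\sharp\in\mathcal K$ be the union of $K^-$ with those components of $K\setminus K^-$ that meet $B_{\eta^{1.9}R}(p)$. By (2.9) and (3.7),
$$\Pi(K)-\Pi(K^\sharp)\le\tfrac12\big(L(K)-L(K^\sharp)\big).$$

Apply Lemma 2.3 to $K^-\subset K^\sharp$ with $m=\eta^NR$. By Lemma A.1(b) we can fix $N$ so that the last term of (2.8) is at most $\eta^2h$. All tips $x_\xi$ satisfy (3.6). Let $\Xi_\xi$ be as in (2.7), with $r=R/4$. Then
$$
(Q_i-\eta^{1.8})h\le\Pi(K)-\Pi(K^-)\le\tfrac12(h-h')+(Q_i+C\eta^{1.9})h'-\int_0^{h'}\Xi_\xi\,d\xi+\eta^2h .
$$
Since $Q_i\ge\frac34$, it follows that
$$
h-h'+\int_0^{h'}\Xi_\xi\,d\xi\le C\eta^{1.8}h.\tag{3.8}
$$

Outside a set of measure $4\eta^2h$ we have $d_\xi\ge\eta^2m$. Fix such a $\xi$. Let $\mathbf t$ be the direction of the tip, $k$ its stress intensity factors, and $v$ the profile of $w_{P_\xi}$ about $x_\xi$. Put
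$$\tau_0=\log(R/4)-1,\qquad\tau_1=\tau_0-(2N+6)\log(1/\eta).$$
We have three estimates in $H^1(S^1)$.

* By (3.6), $v(\tau_0)$ is within $C\eta^{0.95}$ of the profile of $W_{0,J_i}$.
* By (2.2), $v(\tau_1)$ is within $C\eta$ of $V_k(\cdot-\arg\mathbf t)$.
* By the Cauchy–Schwarz inequality, $\|v(\tau)-v(\tau_0)\|^2\le C\,\Xi_\xi\log(1/\eta)$ for $\tau_1\le\tau\le\tau_0$.

We also have $k_2^2\le\Xi_\xi$. The mean value and the first Fourier coefficient of $V_{(1,0)}$ are nonzero. Comparing these coefficients for the two profiles gives
$$
|\mathbf t-\mathbf e|^2\le C\big(\eta^{1.9}+\Xi_\xi\log(1/\eta)\big).
$$

If the right-hand side is below a small constant, then $x_\xi$ maximizes $\mathbf e\cdot x$ on $P_\xi$. Indeed, for $\tau_1\le\tau\le\tau_0$ the function $v(\tau,\cdot)$ is positive on the half circle facing $\mathbf e$, while it vanishes on the crack. For smaller radii the crack is straight, and for larger radii we use (3.4).

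The function $\xi\mapsto H_{\mathbf e}(P_\xi)$ is Lipschitz and nondecreasing. Whether or not the right-hand side above is small, we therefore have, for almost every $\xi$ with $d_\xi\ge\eta^2m$,
$$
\tfrac d{d\xi}H_{\mathbf e}(P_\xi)\ge1-C\big(\eta^{1.9}+\Xi_\xi\log(1/\eta)\big).
$$
We integrate and use (3.8) and $H_{\mathbf e}(P)\le H_{\mathbf e}(K)$. This proves the second inequality in (d).

*Step 5: proof of (b).* Let $y\in K$ realize $H_{\mathbf e}(K)$. By (3.4) we have $|y-p|\le\varrho_i=h/4$.

Join $K^-$ to $y$ by an arc in $K$ that meets $K^-$ only at its first point. This arc has length at most $h$, and it advances by at least $(1-\eta^{1.7})h$ in the direction $\mathbf e$. So it stays within $C\eta^{0.85}h$ of the ray $y-\mathbb R_+\mathbf e$.

The rest of $K\setminus K^-$ has length at most $\eta^{1.7}h$. Hence every point of $K$ is within this distance of the arc or of $K^-$. The second case is impossible for points of $\overline B_{h/4}(p)$, because $H_{\mathbf e}(K^-)\le\mathbf e\cdot y-\frac34h$. Thus $K\cap\overline B_{h/4}(p)$ lies within $C\eta^{0.85}h$ of the ray.

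Since $\operatorname{Re}p\ge\operatorname{Re}y$, this also gives $|p-y|\le C\eta^{0.85}h$. As $\varrho_{i+1}\ge ch$, statement (b) follows. ∎

**Proposition 3.4** (Straight extensions). *Let $s$ be $n$-efficient and let $\eta(s,0)^{n-4}\rho\le h\le\rho$. There is a unit vector $\mathbf e$ such that $K'=K(s)\cup[p,p+h\mathbf e]$ satisfies*
$$
\Pi(K')-\Pi(K(s))\ge h\big(Q(s,r)-\eta(s,r)^{1.9}\big)\qquad\text{for all }r\le r_*/4 .
$$

*Proof.* Put $\eta=\eta(s,0)$. Let $i$ be maximal with $R_i\ge\eta^{-4}h$, and let $\mathbf e=J_i/|J_i|$. Then $\eta_i\le\eta^{0.995}$. As in (3.4), we have $\angle(p-y,\mathbf e)\le\eta_i^{0.8}$ for $y\in K$ with $\eta^4h\le|y-p|\le R_i$.

For $\eta^2h\le\xi\le h$ let $x=p+\xi\mathbf e$, $K^\xi=K\cup[p,x]$ and $w^\xi=w_{K^\xi}$. Then $x$ is a straight tip in $B_{\xi/2}(x)$. All other points $y\in K^\xi\cap B_{R_i/2}(x)$ satisfy $\angle(x-y,\mathbf e)\le C\eta_i^{0.8}$. Moreover,
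$$\|w^\xi-W_{x,J_i}\|_{x,R_i/2}\le C\eta_i .$$

We apply Lemma 3.1, with accuracy $C\eta_i$, repeatedly until we reach a radius $r'\asymp\eta^4\xi$. This takes $O(\log(1/\eta))$ steps. The vector $J$ moves by at most $C\eta_i\log(1/\eta)$, so the angle condition stays valid. The bounds on $\mathcal D$ add up to
$$
Q_{w^\xi}(x,R_i/4)-Q_{w^\xi}(x,r')\le C\eta_i^2\log(1/\eta).
$$
At the radius $r'$, the estimate (2.2) gives
$$|k_2|\le C\eta_i\log(1/\eta),\qquad Q_{w^\xi}(x,r')=k_1^2+3k_2^2+O(\eta^2).$$
With (2.6) we obtain $k_1^2+k_2^2\ge Q_i-\eta^{1.95}$. By Irwin's formula,
$$\Pi(K')-\Pi(K)\ge h\,(Q_i-2\eta^{1.95}).$$

It remains to show that $Q(s,r)\le Q_i+\eta(s,r)^{1.95}$. For $r\le R_i/4$ this is monotonicity. For $R_i/4<r\le\varepsilon^{-6}(s+\rho)$ we sum the bounds of Lemma 3.1 on $\mathcal D$ over the intermediate scales, which gives $C\eta(s,r)^2\log(1/\eta(s,r))$. Beyond that radius, $Q(s,r)=1+O(\varepsilon^3)$ by (3.3). ∎

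**Proposition 3.5** (Efficiency of the iterates). *Every $s_j$ is $10$-efficient.*

*Proof.* We prove by induction on $j$ that
$$
\Sigma(s_j)\ge\Sigma(s_{j-1}),\qquad\Sigma(s_j)\ge\Sigma(s)-\eta(s_j,0)^{13}\rho\quad\text{for }s\in[s_{j-1},s_j].\tag{3.9}
$$
Assume this for all earlier steps. Call $s\in[s_{j-1},s_j]$ a *record* if $\Sigma(s)=\max_{[s_{j-1},s]}\Sigma$.

For a record $s$, the hypothesis gives $\Sigma(s-h)-\Sigma(s)\le(2\eta(s,h))^{13}\rho$ for all $h\le r_*$. The left-hand side is nonpositive if $h\le s-s_{j-1}$. Hence every record is $10$-efficient, and it is $20$-efficient if $s-s_{j-1}\ge\rho/2$. Since $s_{j-1}$ is a record, (3.9) implies the proposition.

Let $s<s_j$ be a record, and put $h=s_j-s$ and $h'=\rho-(s-s_{j-1})\ge h$. We claim that
$$
\Sigma(s_j)>\Sigma(s)\qquad\text{if }h'\ge\eta(s,0)^{16}\rho.\tag{3.10}
$$
Proposition 3.4 applies with the length $h'$. We take $n=10$ if $h'\ge\rho/2$ and $n=20$ otherwise. Both $K(s)$ and the resulting crack $K'$ are admissible in step $j$. Therefore $t_j>0$ and
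$$
t_j^2\big(\Pi(K_j)-\Pi(K(s))\big)-g_ch\ \ge\ \Big[t_j^2\big(\Pi(K')-\Pi(K(s))\big)-g_ch'\Big]^+ .
$$
Since $h\le h'$, it follows that
$$
\frac{\Pi(K_j)-\Pi(K(s))}h\ge\sup_r\big\{Q(s,r)-\eta(s,r)^{1.9}\big\}.
$$

Let $i$ be maximal with $\varrho_i\ge\rho$. Given $r\le r_*/4$, put $\tilde r=\max\{r,R_i/4\}$. By (3.5), monotonicity and (3.2),
$$
Q(s,\tilde r)-\eta(s,\tilde r)^{1.9}\ge Q(s_{j-1},r)-\tfrac12\eta(s_{j-1},r)^{1.85}.
$$
So the supremum is strictly larger than $G_j$, which proves (3.10).

The choice $s=s_{j-1}$ gives the first part of (3.9). For the second part let $s$ maximize $\Sigma$ on $[s_{j-1},s_j]$. By (3.10) we have $s_j-s\le\eta(s,0)^{16}\rho$. Since $\Pi$ is nondecreasing and $G_j\le C$, we get $\Sigma(s)-\Sigma(s_j)\le C\eta(s,0)^{16}\rho$. ∎

### 3.4. Convergence towards a locally symmetric Griffith evolution

We now write $K_\rho(s)$ for the interpolants.

**Theorem 3.6** (Convergence result). *There is $\mu_0>0$, depending only on $\mathbf C$, with the following property. If $|\mu|\le\mu_0$, there is $\ell_0>0$ such that Algorithm 1 stops after $O(1/\rho)$ steps. For every sequence $\rho\to0$ and every choice of minimizers, a subsequence of $(\hat t_\rho,\hat\ell_\rho,K_\rho(\hat\ell_\rho))$ converges uniformly on an interval $[0,S]$ to a limit $(t,\ell,K(\ell))$. Here $t+\ell=\sigma$ and $\ell(S)=\ell_0$, and the following holds.*

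1. *(Path.) We have $K(s)=K_0\cup p([0,s])$, where $p$ is a simple curve parameterized by arc length with $p(0)=0$. Its tangent is locally Hölder continuous on $(0,\ell_0]$.*
2. *(Local symmetry.) There is a continuous function $k>0$ such that, for $0<r\le s<\ell_0$,*
$$
\|w_{K(s)}-W_{p(s),\,k(s)p'(s)}\|_{p(s),r}\le C(r/s)^\gamma,\qquad\tfrac d{ds}\Pi(K(s))=\mathcal G(K(s))=k(s)^2 .
$$
3. *(Griffith's criterion.) The energy balance (2.5) holds on $[0,S]$, and (2.4) holds on $\{\ell>0\}$.*
4. *If $\mu=0$, then $p\in C^1([0,\ell_0])$ with $p'(0)=1$, and the limit is a BV solution.*

*Proof.* We take $\mu_0=\varepsilon^3$.

*Step 1: discrete complementarity.* Suppose that $t_{j+1}-t_j\ge\eta(s_j,0)\rho$. Then the extension of $K_j$ from Proposition 3.4 with $h=t_{j+1}-t_j$ is admissible in step $j$. Hence
$$
t_j^2\big(Q(s_j,r)-\eta(s_j,r)^{1.9}\big)\le g_c\qquad\text{for all }r\le r_*/4.\tag{3.11}
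$$
If $s_j>s_{j-1}$, we compare $K_j$ with $K_{j-1}$ and use Proposition 3.3(c) at $s=s_{j-1}$. This gives
$$
t_j^2\big(Q_i+C\eta_i^{1.9}\big)\ge g_c\qquad\text{whenever }\varrho_i\ge\rho.\tag{3.12}
$$
By (3.11) and (3.3), every step with $t_j^2>2g_c$ adds length at least $\rho/2$. So the algorithm stops after $O(1/\rho)$ steps.

All interpolants are $1$-Lipschitz, so a subsequence converges uniformly. Let $S$ be the first parameter with $\ell=\ell_0$. The limit family $K(s)$ is increasing, and $L(K(s))\le s$ by Gołąb's theorem.

*Step 2: the path.* Fix $s\in(0,\ell_0]$ and choose $s_j\to s$. By Lemma A.1(c), the statements (a), (b), (d) of Proposition 3.3 pass to the limit. They then hold for all $i$, with $\eta(s,r)=\varepsilon\min\{1,r/s\}^\gamma$. So does (c), whose proof uses only (a).

Thus $J_i\to J(s)$ and
$$
\|w_{K(s)}-W_{p(s),J(s)}\|_{p(s),r}\le C(r/s)^\gamma\qquad(r\le s).
$$
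For $x\in K(s)\setminus\{p(s)\}$ we have $\angle(p(s)-x,1)\le\varepsilon^{1/3}$. Moreover $\angle(p(s)-x,J(s))\to0$ as $x\to p(s)$.

In particular $p(s)$ is the only rightmost point of $K(s)$, and $p$ is Lipschitz. Also $H_{\mathbf e}(K(s))=\mathbf e\cdot p(s)$ for unit vectors with $|\mathbf e-1|\le\frac12$. By (2.3) and (2.10), for $s'$ near $s$,
$$|J(s)-J(s')|\le C(r/s)^\gamma+C(|s-s'|/r)^{1/2}.$$
The choice $r=(s|s-s'|)^{1/2}$ shows that $J$ is locally Hölder continuous.

Put $k=|J|$ and $\mathbf e=J/k$. At a point of differentiability, $p'(s)$ is a multiple of $\mathbf e(s)$, because $p(s-h)\in K(s)$. By (d) we have $\mathbf e\cdot p'\ge1$. The reverse inequality holds because $H_{\mathbf e}(K(\cdot))$ is $1$-Lipschitz. So $p'=\mathbf e$.

The set $K_0\cup p([0,s])$ lies in $K(s)$ and has length $a+s$. Since $K(s)$ is connected and $L(K(s))\le s$, the two sets coincide. This proves statement 1.

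*Step 3: the release rate.* We have $Q_i\to k(s)^2$. So (c) gives $\mathcal G(K(s))\le k(s)^2$, and (d) gives $\frac d{ds}\Pi(K(s))\ge k(s)^2$ almost everywhere. Since $\Pi(K(\cdot))$ is Lipschitz and $k$ is continuous, statement 2 follows.

*Step 4: Griffith's criterion.* Let $0<\ell(\sigma)<\ell_0$. Suppose first that $t^2k(\ell)^2<g_c$ at $\sigma$. For a large fixed $i$, (3.12) then fails for all steps near $\sigma$ once $\rho$ is small. Hence $\ell$ is constant near $\sigma$.

If $t^2k(\ell)^2>g_c$ at $\sigma$, then (3.11) fails in the same way. So $\hat t_\rho'\le\eta(s_j,0)\to0$ near $\sigma$, and $t$ is constant there. This proves (2.4) on $\{\ell>0\}$. The chain rule gives
$$\tfrac d{d\sigma}\mathcal E=\partial_t\mathcal E\,t'-t^2k(\ell)^2\ell',$$
and (2.5) follows.

*Step 5: the case $\mu=0$.* Now all estimates hold for every small $\varepsilon$, on an interval of lengths that depends on $\varepsilon$. Hence $J(0+)=1$.

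For $K_0$ itself, (a) holds on all scales with $J_i=1$. So (c) gives $\mathcal G(K_0)\le1$, and Irwin's formula gives equality.

Suppose that $\ell=0$ and $t^2>g_c$ on an interval. For small $\varepsilon$, (3.11) then forces $t'\le\varepsilon$ there. This contradicts $t'=1$. Thus (2.4) holds almost everywhere. ∎

## 4. Non-existence of BV solutions at mixed-mode tips

In this section $\mu\ne0$ is arbitrary and $k^0=(1,\mu)$. We put $\mathcal G_0=\mathcal G(K_0)$. By Irwin's formula and Lemma 2.4 we have $1\le\mathcal G_0<\infty$. Constants may depend on all data. Our aim is to exclude an increasing family in $\mathcal K$ with
$$
K(s)\supset K_0,\qquad L(K(s))=s,\qquad\Pi(K(s))/s\to\mathcal G_0\quad\text{as }s\downarrow0.\tag{4.1}
$$

### 4.1. Extremal cracks in the plane

Consider closed connected sets $K\supset\Gamma$ for which $K\setminus\Gamma$ is bounded and has finite length $L(K)$. Define
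$$
\Pi_\infty(K)=\min\big\{\tfrac{c_0}2\|\nabla^2\phi\|_{L^2(\mathbb C)}^2:W^{k^0}-\phi\text{ is clamped on }K\big\},
$$
and let $w_K=W^{k^0}-\phi$ for the minimizer $\phi$. By Lemma A.1(a), compactly supported competitors are dense.

The functional $\Pi_\infty$ is $1$-homogeneous under dilations. The identity (2.1), Irwin's formula and Lemma A.1 hold for it as well. The next lemma is a variant of [CFM10, Theorem 3.1].

**Lemma 4.1** (Blow-up). *Let $K_n\to K$ in the Hausdorff distance, with $K_n\setminus\Gamma$ uniformly bounded, and let $s_n\to0$. Then*
$$s_n^{-1}\Pi\big(K_0\cup s_n(K_n\setminus\Gamma)\big)\to\Pi_\infty(K).$$
*In particular, $\Pi_\infty(K)\le\mathcal G_0L(K)$.*

*Proof.* By (2.2), the functions $w_n=s_n^{-3/2}w_{K_0}(s_n\cdot)$ converge to $W^{k^0}$ in $H^2_{\rm loc}$. The lower bound follows from (2.1), Lemma A.1(d) and weak lower semicontinuity.

For the upper bound let $B$ be a closed ball containing all $K_n\setminus\Gamma$. Choose an almost optimal $\phi$ with compact support such that $W^{k^0}-\phi$ vanishes near $K\cap B$. Then insert $\phi+\chi(w_n-W^{k^0})$ into (2.1), where $\chi$ is a cut-off function equal to $1$ near $B$. ∎

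We call $K$ *extremal* if $\Pi_\infty(K)=\mathcal G_0L(K)>0$.

**Lemma 4.2** (Optimality properties). *Let $K$ be extremal and $w=w_K$. Then for all $r>0$,*
$$
\mathcal H^1(B_r\cap K\setminus\Gamma)\le2\pi r,\qquad\|w\|_{0,r}\le C.\tag{4.2}
$$
*If the flow $T_\delta$ of a field $X\in C_c^\infty(\mathbb C;\mathbb C)$ maps $\Gamma$ onto itself, then*
$$
\mathcal G_0\int_{K\setminus\Gamma}\operatorname{div}^KX\,d\mathcal H^1=\frac{c_0}2\,\frac d{d\delta}\Big|_{\delta=0}\int_{\operatorname{supp}X}|\Delta(w\circ T_\delta^{-1})|^2.\tag{4.3}
$$

*Proof.* Let $K'=(K\setminus B_r)\cup\partial B_r\cup\Gamma$. Since $w_{K'}=0$ in $B_r$, we have $w_{K'}=w_{K\cup\partial B_r}$. Therefore
$$
\tfrac{c_0}2\int_{B_r}|\nabla^2w|^2\le\Pi_\infty(K')-\Pi_\infty(K)\le\mathcal G_0\big(2\pi r-\mathcal H^1(B_r\cap K\setminus\Gamma)\big),
$$
which gives (4.2).

If $f$ is clamped on $K$, then $f\circ T_\delta^{-1}-f$ has compact support and is clamped on $\Gamma$. It is therefore orthogonal to $W^{k^0}$. Consequently
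$$
\Pi_\infty(T_\delta K)=\frac{c_0}2\min_f\Big\{\|\Delta(W^{k^0}-f)\|_2^2+\int\big(|\Delta(f\circ T_\delta^{-1})|^2-|\Delta f|^2\big)\Big\}.
$$
After a change of variables, these are uniformly convex quadratic functionals on a fixed affine space that depend smoothly on $\delta$. So the minimum is differentiable at $\delta=0$, and its derivative is the right-hand side of (4.3). Finally, $\Pi_\infty(T_\delta K)-\mathcal G_0L(T_\delta K)$ is maximal at $\delta=0$. ∎

### 4.2. Reduction to stars

A *star* is the union of $\Gamma$ with finitely many segments issuing from $0$.

**Proposition 4.3** (Existence of an extremal star). *If a family as in (4.1) exists, then there is an extremal star.*

*Proof.* *Step 1: nested extremal cracks.* Let $K^\sharp(s)$ be the union of $K_0$ with those components of $K(s)\setminus K_0$ that meet $B_{\Lambda s}$. This family is increasing.

Let $P\supset K_0$ with $L(P)\le s$, let $x\in P\cap D$ with $|x|\ge\Lambda s/2$, and put $r=\sqrt\Lambda\,s$. By (2.10),
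$$\|w_P\|_{x,r}^2\le C(\Lambda^{-1/2}+r).$$
For a large fixed $\Lambda$ and small $s$, (2.9) therefore gives
$$
\Pi(K(s))\le\Pi(K^\sharp(s))+\tfrac12\big(s-L(K^\sharp(s))\big).
$$
We also have $\Pi(K^\sharp)\le(\mathcal G_0+o(1))L(K^\sharp)$ and $\mathcal G_0\ge1$. So (4.1) implies $\Pi(K^\sharp(s))/s\to\mathcal G_0$.

By a diagonal argument, $s^{-1}K^\sharp(2^ns)$ converges for all $n\in\mathbb N_0$ along a sequence $s\to0$. By Lemma 4.1 and Gołąb's theorem the limits are extremal cracks
$$K^0\subset K^1\subset\dots,\qquad L(K^n)=2^n,\qquad K^n\setminus\Gamma\subset B_{C2^n}.$$

*Step 2: the stress behind the tip is small.* By Lemma A.1(b),(c), a crack that lies close to $\Gamma$ releases little energy. Hence $K^m$ contains a point at distance at least $c2^m$ from $\Gamma$. For $1\le\varrho\le2^n$, the set $K^n$ thus contains a continuum of diameter at least $c\varrho$ in $B_{C\varrho}\setminus\Gamma^{c\varrho}$.

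Let $w=w_{K^n}$, and let $v$ be its profile about $0$. We claim that for a fixed large $T$,
$$
\|w\|_{0,\varrho}^2\le C\int_{|\tau-\log\varrho|<T}\mathcal D\qquad(1\le\varrho\le2^n).\tag{4.4}
$$
By Caccioppoli's inequality it suffices to bound the $H^1$-norm of $v$ on this cylinder. If that fails, there are profiles of $H^1$-norm one with $\int\mathcal D\to0$. They are bounded in $H^2$, so a subsequence converges in $H^1$.

The limit is nonzero, is independent of $\tau$, and lies in the kernel of $q$. It is therefore some $V_k$ with $k\ne0$. By Lemma A.1(d) it is also clamped on a nondegenerate continuum off $\Gamma$. This is impossible, since $V_k$ has no double zero in $(-\pi,\pi)$. So (4.4) holds.

By (4.2), the function $Q_w(0,\cdot)$ is bounded, and hence $\int_{\mathbb R}\mathcal D\le C$. Together with (4.4) this gives
$$
\int_1^{2^n}\|w\|_{0,\varrho}^2\,\frac{d\varrho}\varrho\le C.\tag{4.5}
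$$

*Step 3: the cracks are almost radial.* Let $\psi$ be smooth and nonincreasing, with $\psi=1$ on $[0,\frac12]$ and $\psi=0$ on $[1,\infty)$. Let $\alpha(x)$ be the angle between $x$ and the tangent of $K^n$ at $x$. By (4.2),
$$\Theta(\varrho)=\frac1\varrho\int_{K^n\setminus\Gamma}\psi(|x|/\varrho)\,d\mathcal H^1\in[0,2\pi].$$
Formula (4.3) with $X=\psi(|x|/\varrho)\,x$ gives
$$
\frac1\varrho\int_{K^n\setminus\Gamma}\frac{|x|}\varrho\Big|\psi'\Big(\frac{|x|}\varrho\Big)\Big|\sin^2\alpha\,d\mathcal H^1\le\varrho\,\Theta'(\varrho)+C\|w\|_{0,\varrho}^2 .
$$
We integrate against $d\varrho/\varrho$ over $[1,2^n]$, use (4.5), and let $n\to\infty$. With $K^\infty=\bigcup_nK^n$ we obtain
$$
\int_{K^\infty\setminus(\Gamma\cup B_1)}\frac{\sin^2\alpha}{|x|}\,d\mathcal H^1<\infty.\tag{4.6}
$$

*Step 4: blow-down.* A subsequence of $2^{-n}K^n$ converges to an extremal crack $K$. Fix $\delta>0$. By (4.6) and the Cauchy–Schwarz inequality, the integral of $|\sin\alpha|/|x|$ over $2^{-n}K^n\setminus(\Gamma\cup B_\delta)$ tends to zero.

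Let $x\in K\setminus\Gamma$ with $|x|>\delta$, and let $x_n\in2^{-n}K^n$ tend to $x$. Follow an arc in $2^{-n}K^n$ from $x_n$ until it first meets $\Gamma\cup\overline B_\delta$. Along this arc the polar angle varies by $o(1)$. So for large $n$ the arc ends on $\partial B_\delta$, and in the limit $[\delta x/|x|,x]\subset K$.

Hence $K$ is a union of $\Gamma$ and segments issuing from $0$. By (4.2) there are at most six of them. ∎

### 4.3. Exclusion of stars

**Proposition 4.4** (No extremal star). *If $\mu\ne0$, no star is extremal.*

*Proof.* Let $K$ be an extremal star and $w=w_K$. We dilate and rotate so that a shortest of the added segments becomes $[0,1]$, and we denote its original polar angle by $\alpha\in(-\pi,\pi)$.

By extremality and Irwin's formula, the tip at $1$ has $k_1^2+k_2^2=\mathcal G_0>0$. Next apply (4.3) to fields supported near an inner point of the segment. The left-hand side vanishes. By Hadamard's formula for the clamped plate, the right-hand side is a nonzero multiple of
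$$\int\big((\Delta w^+)^2-(\Delta w^-)^2\big)\,X\cdot i ,$$
where $\pm$ denotes the two faces. Both traces are real analytic. So with a fixed sign
$$
\Delta w^+=\pm\Delta w^-\qquad\text{on }(0,1).\tag{4.7}
$$
Let $\omega$ and $\tilde\omega$ be the angles from $[0,1]$ to the next ray of $K$ above and below it. Then $\omega+\tilde\omega\le2\pi$.

*Step 1: reflection.* In the sector $0<\arg y<\omega$, Goursat's formula gives $w=\operatorname{Re}(\bar y\varphi(y)+\psi(y))$ with $\varphi,\psi$ holomorphic. Then $\Delta w=4\operatorname{Re}\varphi'$. On the two sides of the sector, for $0<|y|<1$, the condition $\nabla w=0$ reads $\bar y\varphi'+\bar\varphi+\psi'=0$.

For $\operatorname{Re}\zeta<0$ put
$$F(\zeta)=e^\zeta\varphi'(e^\zeta),\qquad\Psi(\zeta)=e^\zeta\psi''(e^\zeta),\qquad F^*(\zeta)=\overline{F(\bar\zeta)}.$$
Differentiating the boundary condition along the sides gives
$$
F^*(\zeta-2i\theta)=-e^{-2i\theta}F'(\zeta)-\Psi(\zeta)\qquad\text{on }\operatorname{Im}\zeta=\theta,\quad\theta\in\{0,\omega\}.\tag{4.8}
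$$
These two identities continue $F^*$ analytically across both sides. We subtract them, and then take the conjugate relation. With $b=1-e^{2i\omega}$ we find
$$
F^*(\zeta-2i\omega)=F^*(\zeta)+\bar bF'(\zeta),\qquad F(\zeta+2i\omega)=F(\zeta)+b\,(F^*)'(\zeta).\tag{4.9}
$$
These relations extend $F$ and $F^*$ to the whole half-plane $\operatorname{Re}\zeta<0$. The function $Z=F+F^*$ equals $\frac12e^\zeta\Delta w^+(e^\zeta)$ on the negative real axis. So it is determined by the trace $\Delta w^+$.

*Step 2: the trace determines the angle.* Near a straight tip $y_0$, the function $\varphi'$ is $(y-y_0)^{-1/2}$ times a convergent power series in $(y-y_0)^{1/2}$. Its leading coefficient is a nonzero multiple of $k_1-ik_2$ [Mus53]. We use this to describe $F$ and $F^*$ near the imaginary axis.

* At $0$, both have a singularity of exact order $\frac12$.
* At $i\theta$ with $0<|\theta|<\omega$, both are holomorphic, by (4.8) and conjugation.
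* The neighbouring ray has length at least $1$. So at $i\omega$ the function $F$ is holomorphic or has a singularity of order at most $\frac12$. By (4.9), $F^*$ has order at most $\frac32$ there.
* By (4.9), both are holomorphic at $i\theta$ with $\omega<\theta<2\omega$.
* If $b\ne0$, then at $2i\omega$ the function $F$ has exact order $\frac32$ and $F^*$ has exact order $\frac52$.

Thus, if $\omega\ne\pi$, the number $2\omega$ is the least $\theta>0$ for which $Z$ has a singularity of order $\frac52$ at $i\theta$. If $\omega=\pi$, then $b=0$ and $Z$ is periodic, so there is no such $\theta$.

The same construction for $\tilde w(y)=w(\bar y)$ yields the function $\pm Z$, by (4.7). Hence $\tilde\omega=\omega\le\pi$.

*Step 3: the case $\omega<\pi$.* The function $f=w\mp\tilde w$ is biharmonic in the sector and clamped on both sides for $|y|<1$. Its function $Z$ vanishes, so for $f$ we have $F^*=-F$. Then (4.9) gives
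$$F=(1-b\partial)(1-\bar b\partial)F.$$
Since $b+\bar b=|b|^2\ne0$, this means $F''=F'$. Therefore $\varphi'=c_1+c_2/y$ with purely imaginary $c_1,c_2$. As $\Delta f\in L^2_{\rm loc}$, we have $c_2=0$. So $f$ is harmonic with zero Cauchy data, and $f=0$.

By analyticity, $w=\pm\tilde w$ in the whole unbounded sector. Letting $|y|\to\infty$ gives
$$V_{k^0}(\alpha+\theta)=\pm V_{k^0}(\alpha-\theta)$$
for small $\theta$, and hence for all real $\theta$ when $V_{k^0}$ is read as a trigonometric polynomial. Its multiple zeros are exactly $\pi+2\pi\mathbb Z$, so $\alpha=0$. But $V_{k^0}$ is neither even nor odd, since $k^0_1k^0_2\ne0$. This is a contradiction.

*Step 4: the case $\omega=\pi$.* Now $K=(-\infty,1]$ and $w=W^{k^0}(\cdot-1)$. Take $X=i\chi$ in (4.3), where $\chi$ is a real cut-off function equal to $1$ near the tip. The left-hand side vanishes. By (4.7) the faces do not contribute to the right-hand side. It therefore equals the transverse component of the $J$-integral, which is $-2k^0_1k^0_2=-2\mu$ [BR73]. This contradicts $\mu\ne0$. ∎

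### 4.4. The non-existence result

An *energetic solution* is an increasing family $K(t)$ with $K(0)=K_0$ that has two properties. Each $K(t)$ minimizes $\mathcal E(t,\cdot)+g_cL$ among its supersets, and
$$\mathcal E(t,K(t))+g_cL(K(t))=\int_0^t\partial_t\mathcal E(t',K(t'))\,dt'.$$

**Theorem 4.5** (Non-existence). *Let $\mu\ne0$, and let $t_*=(g_c/\mathcal G(K_0))^{1/2}$ be the first critical load.*

1. *There is no increasing family satisfying (4.1).*
2. *Every BV solution on $[0,S]$ has $K\equiv K_0$ and $S\le t_*$.*
3. *No energetic solution has continuous length on an interval $[0,T]$ with $T>t_*$.*
4. *If $|\mu|\le\mu_0$, every limit in Theorem 3.6 stays at $K_0$ up to a time strictly larger than $t_*$.*

*Proof.* Statement 1 follows from Propositions 4.3 and 4.4.

For $K\supset K_0$ we have $\partial_t\mathcal E(t,K)\le\partial_t\mathcal E(t,K_0)$. So for both notions of solution the energy balance implies
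$$
t^2\,\Pi(K)\ge g_cL(K)
$$
along the evolution. For both notions, stability implies that the last time $t_0$ with $K=K_0$ satisfies $t_0\le t_*$.

Suppose that the crack grows continuously after $t_0$. Parameterizing it by length, we get
$$\liminf_{s\to0}\Pi(K(s))/s\ge g_c/t_0^2\ge\mathcal G_0 .$$
The upper limit is at most $\mathcal G_0$ by definition. So (4.1) holds, which is impossible. This proves statements 2 and 3.

Finally, if a limit from Theorem 3.6 left $K_0$ at a time $t_0\le t_*$, it would satisfy (2.4) almost everywhere. It would then be a growing BV solution, in contradiction to statement 2. ∎

## Appendix A. Clamped functions

Here $K$ is closed and connected. All balls and neighbourhoods lie in the domain of the functions involved, and their radii are small compared with $\operatorname{diam}K$.

**Lemma A.1** (Basic estimates).

* (a) *If $f$ is clamped on $K$ and $x\in K$, then*
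$$\int_{B_r(x)}\frac{f^2}{|y-x|^4}+\frac{|\nabla f|^2}{|y-x|^2}\le C\int_{B_r(x)}|\nabla^2f|^2 .$$
*For $A\subset K$ it follows that $\int_{A^m}m^{-4}f^2+m^{-2}|\nabla f|^2\le C\int_{A^{2m}}|\nabla^2f|^2$.*
* (b) *There is $\kappa>0$ such that every $K$-solution $w$ satisfies*
$$\int_{A^m}|\nabla^2w|^2\le C(m/r)^\kappa\int_{A^r}|\nabla^2w|^2\qquad(A\subset K,\ m\le r).$$
* (c) *If $A\subset K\subset K'$ and $K'\setminus K\subset A^m$, then $\Pi(K')-\Pi(K)\le C\int_{A^{4m}}|\nabla^2w_K|^2$. In particular, $\Pi(K)$ and $w_K\in H^2$ depend continuously on $K$ in the Hausdorff distance.*
* (d) *Let $K_n\to K$ be closed and connected, let $f_n$ be clamped on $K_n$, and let $f_n\rightharpoonup f$ in $H^2_{\rm loc}$. Then $f$ is clamped on $K$.*

*Proof.* (a) Every circle about $x$ meets $K$. So we can apply Poincaré's inequality on each circle, first to $\nabla f$ and then to $f$. For the second claim we cover $A^m$ by balls $B_{2m}(x)$, $x\in A$, with bounded overlap.

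(b) Let $I(m)=\int_{A^m}|\nabla^2w|^2$. We test the equation with $\chi w$, where $\chi=1$ on $A^m$ and $\chi=0$ outside $A^{2m}$. By (a),
$$I(m)^2\le C\big(I(4m)-I(m)\big)I(4m).$$
Hence $I(m)\le\delta\,I(4m)$ with a fixed $\delta<1$, and we iterate.

(c) Insert $\phi=\chi w_K$ into (2.1), where $\chi=1$ on $A^{3m/2}$ and $\chi=0$ outside $A^{2m}$, and use (a). For the continuity, compare two nearby cracks with their union and use (b).

(d) By (a) for the $f_n$, the integral of $m^{-4}f^2+m^{-2}|\nabla f|^2$ over $K^m$ is locally bounded as $m\to0$. Cutting $f$ off near $K$ therefore gives functions that converge weakly to $f$ in $H^2_{\rm loc}$. Mazur's lemma finishes the proof. ∎
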